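\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}

\title{Cycles and matchings in randomly perturbed hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Krivelevich, Kwan and Sudakov: a
$k$-uniform hypergraph with linear minimum $(k-1)$-degree typically has a
perfect matching, or a loose Hamilton cycle, once a linear number of random
edges are added. We build the structure greedily from the random edges, and
repair its few missing edges by repeatedly attempting one local switch. The
only tools are the union bound and the Chernoff bound, each used once. The same
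argument handles both structures and every $k\ge2$, and it needs only a
condition on vertex degrees.
\end{abstract}

\section{Introduction and Results}

A \emph{Hamilton cycle} in a graph is a cycle that visits all of the vertices.
Two classical sources of Hamilton cycles are high degree and randomness. On
$n\ge3$ vertices, minimum degree $n/2$ is enough by a theorem of Dirac
\cite{Dir52}. By results of P\'osa \cite{Pos76} and Korshunov \cite{Kor76},
$Cn\log n$ random edges are enough, for a large constant $C$, with probability
tending to $1$ as $n\to\infty$ (\emph{asymptotically almost surely}, or
\emph{a.a.s.}). Bohman, Frieze and Martin \cite{BFM03} discovered that much less
of each resource is needed when both are present: minimum degree $\alpha n$,
for any fixed $\alpha>0$, together with $c(\alpha)n$ random edges.

Krivelevich, Kwan and Sudakov \cite{KKS16} carried this over to $k$-uniform
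hypergraphs. Here a \emph{perfect matching} is a set of edges partitioning the
vertex set. A \emph{loose cycle} is obtained from an ordinary cycle, whose
vertices we call \emph{joints}, by enlarging each edge with $k-2$ new
\emph{inner} vertices of its own. It is a \emph{loose Hamilton cycle} if it
covers every vertex. We write $\delta_q(H)$ for the largest $d$ such that every
set of $q$ vertices lies in at least $d$ edges of $H$, and $R\in\HH_k(N,m)$
means that $R$ is a uniformly random set of $m$ edges of the complete $k$-uniform
hypergraph on $[N]$. Their main theorem \cite[Theorem~1]{KKS16} reads as follows.

\begin{thm}\label{thm:main}
For all $k\ge2$ and $\alpha>0$ there is $c=c_k(\alpha)$ with the following
properties.
\begin{enumerate}[label=(\alph*),topsep=2pt]
\item Let $N=kn$. If $H$ is a $k$-uniform hypergraph on $[N]$ with
$\delta_{k-1}(H)\ge\alpha n$, and $R\in\HH_k(N,cn)$, then a.a.s.\ $H\cup R$
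contains a perfect matching.
\item Let $N=(k-1)n$. Under the same assumptions on $H$ and $R$, a.a.s.\
$H\cup R$ contains a loose Hamilton cycle.
\end{enumerate}
\end{thm}

Our contribution is a short and self-contained proof of Theorem~\ref{thm:main}.
It uses only the vertex degrees of $H$, so it gives the following stronger
statement.

\begin{thm}\label{thm:vertex}
Theorem~\ref{thm:main} remains true if its degree assumption is replaced by
$\delta_1(H)\ge\alpha\binom{N-1}{k-1}$.
\end{thm}

Theorem~\ref{thm:vertex} is also known. For $k\ge3$ it is due to Han and Zhao
\cite{HZ20} in the case of cycles, and it is proved for matchings by Chang, Han,
Kohayakawa, Morris and Mota \cite{CHKMM22}. Both cases also follow from the
Ramsey--Dirac theory of Han, Im, Kim and Yang \cite{HIKY24}.

The proof in \cite{KKS16} finds most of the desired structure in $R$, and
observes that by symmetry this part is in a uniformly random position. It then
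completes the structure in an auxiliary bipartite graph, using Hall's theorem
and Szemer\'edi's regularity lemma. The proofs in \cite{HZ20,CHKMM22} use the
absorbing method instead. The former combines absorbing, connecting and path
cover lemmas, and the latter arranges absorbers along a robustly matchable
bipartite template. Closest to the present paper is a method of B\"ottcher,
Montgomery, Parczyk and Person \cite{BMPP20}, which is written for graphs but,
as they remark, extends to these hypergraph problems. They also start from a
randomly placed partial structure. They show that each vertex can be exchanged
with any member of a ``reservoir set'' that has large intersection with every
neighbourhood. This leaves a second embedding problem, which is solved inside
the reservoir sets with a second round of random edges available.

We keep the two-step plan and the symmetry observation of \cite{KKS16}, and
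simplify both steps. The first becomes a single greedy pass. For the second,
take a missing edge together with $k-1$ other edges whose positions have not yet
been revealed. Their vertices can be regrouped into $k$ new edges, each with
\emph{exactly one} vertex of the missing edge. Each new edge then consists of one
known vertex and $k-1$ random ones, so with constant probability all of them lie
in $H$. If they do not, we try again with $k-1$ fresh edges. No absorbers or
reservoir sets have to be found, no paths have to be connected, and no matching
or embedding problem is left at the end. The details are in
Section~\ref{sec:proof}.

\section{Perfect Matchings and Loose Hamilton Cycles}\label{sec:proof}

Fix $k\ge2$ and one of the cases (a) and (b), and assume that $n$ is large. By a
\emph{frame} we mean a perfect matching in case (a), or a loose Hamilton cycle
in case (b), of the \emph{complete} $k$-uniform hypergraph on $[N]$. In either
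case $n\le N\le kn$, a frame has $n$ edges, and each of these edges meets at most
two others. Our goal is a frame contained in $H\cup R$.

We begin by comparing the two degree conditions. Counting the edges at a vertex
according to the $(k-1)$-sets containing that vertex gives
\[
\delta_1(H)\ge\frac{\delta_{k-1}(H)}{k-1}\binom{N-1}{k-2}
=\frac{\delta_{k-1}(H)}{N-k+1}\binom{N-1}{k-1}.
\]
So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:vertex}, applied with
$\alpha/k$ in place of $\alpha$. We also recall why linearly many random edges
are needed when $\alpha<1/2$: if $H$ consists of all $k$-sets meeting a fixed set
of $\lceil\alpha n\rceil$ vertices, then no frame has more than
$2\lceil\alpha n\rceil$ edges in $H$.

Theorem~\ref{thm:vertex} will follow from three lemmas. The first says that $R$
alone contains most of a frame. Its statement corresponds to
\cite[Lemma~5]{KKS16}. Its proof is a version of the depth-first search argument
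for long paths (see \cite{Kri15}) in which we never backtrack.

\begin{lem}\label{lem:greedy}
For each $\eps\in(0,1)$ there is $c$ such that $R\in\HH_k(N,cn)$ a.a.s.\ contains
all but at most $\eps n$ edges of some frame.
\end{lem}

\begin{proof}
Let $s=\lfloor\eps n/2\rfloor$, $\gamma=(\eps/(2k))^k$ and
$c=\lceil2k/\gamma\rceil$. We claim that a.a.s.
\begin{itemize}[topsep=3pt]
\item[$(*)$] for any disjoint $s$-sets $X,Y\subseteq[N]$, some edge of $R$ has
one vertex in $X$ and $k-1$ in $Y$.
\end{itemize}
Indeed, for given $X$ and $Y$ the proportion of $k$-sets of this form is
$s\binom{s}{k-1}/\binom Nk=(k+o(1))(s/N)^k\ge\gamma$. By the union bound, $(*)$
fails with probability at most $3^N(1-\gamma)^{cn}\le(3/e^2)^{kn}=o(1)$.

Assume $(*)$. We build a frame $e_1,\dots,e_n$ in $n$ steps, listing the vertices
as we use them. Step $i$ starts from a vertex $x_i$. In case (b) with $i\ge2$
this is the last vertex listed so far; otherwise it is any unlisted vertex,
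which we add to the list. We then list $k-1$ further vertices, which form $e_i$
together with $x_i$. We choose them so that $e_i\in R$ if this is possible, and
arbitrarily if not. The one exception is step $n$ in case (b), where we list the
remaining $k-2$ vertices and close the cycle with $x_1$.

Let $Y$ consist of the last $s$ vertices in the list, and consider $i<n-s$.
Each of the steps $n-s,\dots,n-1$ lists at least one vertex, so all of $Y$ is
still unlisted after step $i$. Hence $x_i\notin Y$, and if $e_i\notin R$ then no
edge of $R$ consists of $x_i$ and $k-1$ vertices of $Y$. The $x_i$ are distinct,
so by $(*)$ we have $e_i\notin R$ for at most $s-1$ indices $i<n-s$. There are
only $s+1$ other indices, and $2s\le\eps n$.
\end{proof}

Next we describe the switch. It is assembled from two familiar moves. One is the
exchange of two edges of a cycle, as in the usual proof of Dirac's theorem; see
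\cite{EG23,DK25} for such moves in graphs perturbed by a random $2$-factor. The
other is the exchange of vertices between edges, as in \cite{BMPP20} and in the
absorbers of \cite{CHKMM22}.

\begin{lem}\label{lem:switch}
Let $e,f_1,\dots,f_{k-1}$ be pairwise disjoint edges of a frame. Their union can
be partitioned into $k$-sets $g_1,\dots,g_k$, each containing exactly one vertex
of $e$, so that replacing $e,f_1,\dots,f_{k-1}$ by $g_1,\dots,g_k$ gives another
frame.
\end{lem}

\begin{proof}
In case (a), write the given edges as the rows of a $k\times k$ array and take
the columns.

In case (b), let $x,x'$ be the joints of $e$ and let $y,y'$ be the joints of
$f_1$, named so that $x,x',y,y'$ appear in this order around the cycle. Replacing
the pairs $xx'$ and $yy'$ by $xy$ and $x'y'$ again gives a single cycle through
all the joints. Now consider the $k$ disjoint pairs consisting of $xy$, $x'y'$
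and the pairs of joints of $f_2,\dots,f_{k-1}$. The first two contain one vertex
of $e$ each. Give one of the $k-2$ inner vertices of $e$ to each of the other
$k-2$ pairs. Finally, distribute the inner vertices of $f_1,\dots,f_{k-1}$ in any
way that brings all $k$ sets up to size $k$.
\end{proof}

For example, in a $3$-uniform loose cycle the switch is
\[
\{x,u,x'\},\ \{y,v,y'\},\ \{z,w,z'\}
\quad\longrightarrow\quad
\{x,v,y\},\ \{x',w,y'\},\ \{z,u,z'\}.
\]
The last lemma shows that $H$ can repair a randomly placed frame with few missing
edges.

\begin{lem}\label{lem:repair}
For each $\alpha\in(0,1]$ there is $\eps\in(0,1)$ for which the following holds
for all large $n$. Let $H$ and $F$ be $k$-uniform hypergraphs on $[N]$, where
$\delta_1(H)\ge\alpha\binom{N-1}{k-1}$ and $F$ contains all but at most $\eps n$
edges of some frame $Q$. If $\pi$ is a uniformly random permutation of $[N]$, then
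$H\cup\pi(F)$ contains a frame with probability at least $1-\exp(-\eps n/4)$.
\end{lem}

\begin{proof}
Let $p=(\alpha/2)^k$, $r=\lfloor\alpha n/(2k^3)\rfloor$ and
$\eps=p\alpha/(5k^3)$, so that $\eps n\le pr/2\le r$. Mark the edges of $Q$ outside
$F$ as \emph{bad}. Each edge of $Q$ meets at most two others and $3kr\le n$, so we
can greedily select $(k-1)r$ edges of $Q$ that are disjoint from each other and
from the bad edges. Divide them into $r$ \emph{batches} of $k-1$ edges. The bad
edges and the batches cover at most $k^2r\le\alpha N/(2k)$ vertices, and we will
reveal $\pi$ only on these vertices.

First reveal $\pi$ on the vertices of the bad edges. Then modify $Q$ in $r$
rounds. In round $j$, if no bad edge is left, we do nothing and call the round
\emph{successful}. Otherwise, apply Lemma~\ref{lem:switch} to the current frame
$Q$, a bad edge $e$ and the $j$th batch, obtaining $g_1,\dots,g_k$. Only then
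reveal $\pi$ on the batch. If all of $\pi(g_1),\dots,\pi(g_k)$ are edges of $H$, we
carry out the switch and call the round \emph{successful}. If not, we leave $Q$
unchanged.

A switch removes only $e$ and the current batch, so the later batches stay in
$Q$. The new edges are not marked bad, and at all times $\pi$ maps every edge of
$Q$ that is not bad into $H\cup\pi(F)$. So if at least $\eps n$ rounds are
successful, then no bad edge survives, and the final $\pi(Q)$ is a frame in
$H\cup\pi(F)$.

Consider a round in which a switch is attempted, and reveal $\pi$ on the disjoint
sets $g_1\setminus e,\dots,g_k\setminus e$ in turn. When we come to $g_i$,
condition on everything revealed so far, and let $U$ be the set of values of $\pi$
already seen. The unique vertex of $g_i\cap e$ has a known image $v\in U$, while
$\pi(g_i\setminus e)$ is a uniformly random $(k-1)$-subset of $[N]\setminus U$. The
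number of edges of $H$ containing $v$ and another vertex of $U$ is at most
\[
(|U|-1)\binom{N-2}{k-2}\le\frac{k|U|}{N}\binom{N-1}{k-1}
\le\frac\alpha2\binom{N-1}{k-1}.
\]
Thus at least $\frac\alpha2\binom{N-1}{k-1}$ of the at most $\binom{N-1}{k-1}$
possible sets $\pi(g_i\setminus e)$ form an edge of $H$ with $v$. That is,
$\pi(g_i)\in H$ with conditional probability at least $\alpha/2$.

Therefore, whatever happened earlier, each round is successful with probability
at least $p$. The number of successful rounds stochastically dominates
$\Bin(r,p)$, and the Chernoff bound \cite[Theorem~2.1]{JLR00} gives
\[
\mathbb P\bigl(\Bin(r,p)<\eps n\bigr)\le\mathbb P\bigl(\Bin(r,p)\le pr/2\bigr)
\le\exp(-pr/8)\le\exp(-\eps n/4).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
We may assume $\alpha\le1$. Take $\eps$ from Lemma~\ref{lem:repair} and then $c$
from Lemma~\ref{lem:greedy}. Let $R\in\HH_k(N,cn)$, and let $\pi$ be an independent
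uniformly random permutation of $[N]$. By Lemma~\ref{lem:greedy}, a.a.s.\ $R$
contains all but at most $\eps n$ edges of a frame. Conditioning on any such $R$
and applying Lemma~\ref{lem:repair} with $F=R$, we see that a.a.s.\ $H\cup\pi(R)$
contains a frame. Since $\pi(R)$ has the same distribution as $R$, the same is
true of $H\cup R$.
\end{proof}

\section{Concluding Remarks}

The proof gives Theorems~\ref{thm:main} and~\ref{thm:vertex} with
$c=O_k(\alpha^{-k(k+1)})$ and an exponentially small probability of failure. We
have not tried to optimize $c$. Isolated vertices in $R$ force it to be at least
of order $\log(1/\alpha)$ as $\alpha\to0$ (see \cite{CHKMM22}). For Hamilton cycles
in graphs this is the correct order, and Ma and Yan \cite{MY26} have determined
the leading constant.

Lemma~\ref{lem:switch} depends on the cycle being loose, since inner vertices
must be free to move without disturbing other edges. When consecutive edges
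overlap in two or more vertices the behaviour is different: the dense hypergraph
saves a polynomial factor in the number of random edges, rather than a
logarithmic one \cite{MM18,HZ20}. It would be interesting to know whether those
results have a comparably short proof.

\end{document}
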